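\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\bd}{\partial P}

\title{A $(2+\eps)$-Approximation Algorithm for\\ Guarding a Simple Polygon with Mobile Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mobile guard patrols a line segment inside a polygon and sees every point that is visible from some point of the segment. O'Rourke (1983) determined the worst-case number of mobile guards for a simple $n$-gon, both for \emph{diagonal guards}, which patrol edges and diagonals, and for \emph{line guards}, which patrol arbitrary segments. For the problem of guarding a given simple polygon with as few mobile guards as possible, however, no constant-factor approximation algorithm was known, to the best of our knowledge. We give a polynomial-time $(2+\eps)$-approximation algorithm for each of the two types of guards, for every fixed $\eps>0$ and with no general position assumption. We also prove that neither problem has a PTAS, unless $\mathrm{P}=\mathrm{NP}$. Thus the best achievable approximation ratio is, in both cases, a constant greater than $1$ and at most $2$.

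The algorithms rest on a study of the diagram formed by the endpoints of the guards on the polygon's boundary. After adding a small fraction of extra guards, any solution can be assembled by a few local rules, while paying at most twice for each guard.
\end{abstract}

\section{Introduction}

In the Art Gallery Problem one is given a simple polygon $P$ with $n$ vertices and looks for a smallest set of guards that together see all of $P$. Here $P$ is a closed region, and two points $p,q\in P$ \emph{see} each other if $\seg{pq}\subseteq P$. Chv\'atal~\cite{Chv75} proved that $\lfloor n/3\rfloor$ stationary guards always suffice.

One of the oldest variants, proposed by Toussaint, lets the guards move. A \emph{mobile guard} is a closed segment $s\subseteq P$, and it \emph{sees} a point $p$ if some point of $s$ sees $p$. In the terminology of Avis and Toussaint~\cite{AT81}, $p$ is weakly visible from $s$. A set of mobile guards \emph{guards} $P$ if every point of $P$ is seen by one of them. Two types of mobile guards are standard: a \emph{diagonal guard} is an edge or a diagonal of $P$, and a \emph{line guard} is any segment in $P$. O'Rourke~\cite{OR83} proved that $\lfloor n/4\rfloor$ diagonal guards suffice for $n\ge4$, and that this many line guards may be needed; see also~\cite[Chapter~3]{OR87}.

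We study the corresponding optimization problems. A worst-case bound says little about them, since a polygon with many vertices may need only one guard. For diagonal guards, the problem is an instance of Set Cover of polynomial size, so the greedy algorithm has ratio $O(\log n)$. For line guards there is the further difficulty that the candidate guards form a continuum. We are not aware of any earlier sublogarithmic approximation ratio for either type.

Our main result is that both problems can be approximated within a factor of $2+\eps$. This sets line guards apart from their stationary counterparts, point guards, for which constant-factor approximation has recently been shown to be intractable~\cite{Lines26}.

\paragraph{Related work.}
Minimizing the number of vertex guards, edge guards or point guards in a simple polygon is NP-hard~\cite{LL86} and APX-hard~\cite{ESW01}. Ghosh~\cite{Gho10} obtained ratio $O(\log n)$ for vertex guards and for edge guards. King and Kirkpatrick~\cite{KK11} obtained ratio $O(\log\log\opt)$ for vertex guards, and Bonnet and Miltzow~\cite{BM17} obtained ratio $O(\log\opt)$ for point guards, under assumptions on the coordinates.

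Constant ratios are known for two other models of moving guards. Sliding cameras, introduced by Katz and Morgenstern~\cite{KM11}, move along axis-parallel segments of an orthogonal polygon and look only in the perpendicular direction; Biedl et al.~\cite{BCL17} gave a constant-factor approximation for them. Alsuwaiyel and Lee~\cite{AL95} approximated the minimum number of links in a single path from which a simple polygon is seen. In our problems the guards need not form a connected set, and much of the work goes into the interaction between different components.

The closest earlier algorithm is the $(2+\eps)$-approximation of Damian-Iordache and Pemmaraju~\cite{DP02} for dominating set in circle graphs, which applies dynamic programming to a diagram of chords. There, each object to be hit is given by two points of the circle. Here it is given by the whole part of the boundary that a point sees, which may have many components. We also use the idea of Erickson, Monma and Veinott~\cite{EMV87} of building a plane Steiner tree from subtrees that span intervals of the boundary, and balanced diagonals in the spirit of Chazelle~\cite{Cha82}. Our hardness proof is a geometric version of the reduction for tree augmentation of Frederickson and J\'aJ\'a~\cite{FJ81}, whose gap version is due to Kortsarz, Krauthgamer and Lee~\cite{KKL04}.

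\paragraph{Results.}
In Section~\ref{sec:structure} we show that whether a guard sees a point $p$ depends only on the position of its endpoints relative to the part of the boundary seen by $p$. A solution can therefore be drawn as a diagram of chords in a disk. We prove two facts about such diagrams. A few additional diagonals make every face touch the circle in a bounded number of arcs, and every connected group of $j$ chords can be replaced by an ordered tree with fewer than $2j$ nodes.

In Section~\ref{sec:algorithm} we turn these facts into four rules for combining partial solutions. Dynamic programming over the rules yields a $(2+\eps)$-approximation for diagonal guards in $n^{O(1/\eps)}$ time (Theorem~\ref{thm:diagonal}). In Section~\ref{sec:line} we obtain the same ratio for line guards (Theorem~\ref{thm:line}), by cutting a solution into fragments that depend on a constant number of real parameters. In Section~\ref{sec:hardness} we show that both problems are APX-hard (Theorem~\ref{thm:hard}). We do not determine the exact approximation threshold.

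\section{Structural analysis}
\label{sec:structure}

We assume that the vertices of $P$ have rational coordinates, and we suppress factors polynomial in their bit length. Extending a guard does no harm, so from now on every guard has two distinct endpoints, both on the boundary $\bd$.

Fix a vertex $r$ of $P$, and order the points of $\bd$ by walking once around it counterclockwise, with $r$ as the smallest point. For $a\le b$, we write $(a,b)$ and $[a,b]$ for the open and closed intervals of this order. We will repeatedly use a standard consequence of the Jordan curve theorem: if $a,a',b,b'$ are distinct boundary points in this cyclic order, then every path in $P$ from $a$ to $b$ meets every path in $P$ from $a'$ to $b'$. The same holds in a disk.

\subsection{Traces}

The \emph{trace} of a point $p\in P$ is the (nonempty) set $B(p)$ of points of $\bd$ that $p$ sees. We say that $p$ is \emph{confined} to a set $A\subseteq\bd$ if $B(p)\subseteq A$.

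\begin{claim}\label{clm:connected}
Let $C\subseteq P$ be path-connected, and let $X$ be a finite subset of $C\cap\bd$. If $p$ sees no point of $C$, then $p$ is confined to one component of $\bd\setminus X$.
\end{claim}
\begin{proof}
The trace $B(p)$ avoids $X$. Suppose that $q,q'\in B(p)$ lie in different components of $\bd\setminus X$. Then some $a,b\in X$ alternate with $q,q'$ around $\bd$. A path in $C$ from $a$ to $b$ meets the path $\seg{qp}\cup\seg{pq'}$, and $p$ sees the meeting point, a contradiction.
\end{proof}

For a single guard the converse holds too, even if the guard touches $\bd$ between its endpoints.

\begin{lemma}\label{lem:criterion}
A guard $s=\seg{ab}$ fails to see $p$ if and only if $p$ is confined to one of the two components of $\bd\setminus\{a,b\}$.
\end{lemma}
\begin{proof}
The ``only if'' part follows from Claim~\ref{clm:connected}. For the other part, let $p$ be confined to one component, and let $\gamma$ be the closure of the other. Then $\gamma$ is a path from $a$ to $b$, and $p$ sees none of its points.

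Suppose that $p$ sees a point $z\in s$; necessarily $z\ne a,b$. The point $p$ is not on the line through $s$, since otherwise $\seg{pz}\cup s$ would be a segment in $P$ containing $p$ and $a$. Let $\sigma$ be the maximal segment in $P$ containing $\seg{pz}$. All of $\sigma$ is seen by $p$, so $\sigma$ is disjoint from the compact set $\gamma$. We can therefore extend $\sigma$ slightly at both ends, to a segment $\sigma'$ that is disjoint from $\gamma$ and whose endpoints lie outside $P$.

The closed curve formed by $\gamma$ and $s$ meets $\sigma'$ only at $z$, where it crosses it. Hence its winding numbers around the two endpoints of $\sigma'$ differ by one. But the curve lies in $P$, whose complement is connected and unbounded, so both winding numbers are zero.
\end{proof}

\subsection{Faces}

Identify $\bd$ with a circle by a homeomorphism. The \emph{diagram} of a nonempty finite set $F$ of guards is obtained by drawing each guard as the straight chord of the disk with the same endpoints. The endpoints cut the circle into at most $2|F|$ open \emph{arcs}. The \emph{faces} of $F$ are the components of the closed disk minus the chords. Each arc belongs to one face, and two arcs belong to the same face exactly when no chord separates them. Lemma~\ref{lem:criterion} now gives the following.

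\begin{observation}\label{obs:faces}
$F$ guards $P$ if and only if no point of $P$ is confined to the union of the arcs of a single face of $F$.
\end{observation}

This condition involves all the arcs of a face at once, so we want the faces to have few arcs.

\begin{lemma}\label{lem:faces}
Let $c\ge7$ be an integer. Let $T$ be a triangulation of $P$ whose vertices lie on $\bd$ and include the endpoints of the guards of $F$. Then there is a set $D$ of at most $6|F|/(c-6)$ diagonals of $T$ such that every face of $F\cup D$ has at most $c$ arcs.
\end{lemma}
\begin{proof}
We start with $D=\emptyset$. At every stage, the chords of $D$ alone cut the disk into $|D|+1$ \emph{cells}. The \emph{load} of a cell is the number of arcs of $F\cup D$ that lie in it.

Suppose that some cell has load $t>c$. In each of its $t$ arcs, mark one boundary edge of $T$. Take the dual tree of the triangles of $T$ in the cell, and attach a leaf for each marked edge. This tree has maximum degree at most three and has $t$ marked leaves. It contains an edge with at least $t/3$ marked leaves on each side. Indeed, otherwise we could direct every edge away from its side with fewer than $t/3$ marked leaves; a sink could not be a marked leaf, and its branches would contain fewer than $t$ marked leaves in total. Since $t/3>1$, the edge we found corresponds to a diagonal of $T$ inside the cell. Add this diagonal to $D$. Both new cells have load greater than $c/3$, and the load of no other cell decreases.

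As $T$ is finite, the process ends, and then all loads are at most $c$. Every face of $F\cup D$ lies in one cell, so it has at most $c$ arcs. If $D\neq\emptyset$, then every cell has load greater than $c/3$, while the total load is at most $2|F|+2|D|$. Hence $c|D|/3\le 2|F|+2|D|$, as required.
\end{proof}

\subsection{Clusters}

Two chords of the diagram meet exactly when they share an endpoint or their endpoints alternate. In both cases the corresponding guards meet in $P$. A \emph{cluster} of $F$ is the set of guards whose chords form one connected component of the union of the chords. If the endpoints of a cluster are $x_1<\dots<x_m$, then its \emph{span} is $[x_1,x_m]$ and its \emph{gaps} are the intervals $(x_i,x_{i+1})$. Distinct clusters are drawn as disjoint path-connected sets, which implies the following.

\begin{observation}\label{obs:nested}
A cluster that has an endpoint in a gap of another cluster has all its endpoints in that gap. In particular, two spans are either disjoint, or one of them lies in a gap of the other cluster.
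\end{observation}

The chords of a cluster may cross in a complicated way. The next lemma removes the crossings, at the price of using each guard once for each of its endpoints.

\begin{lemma}\label{lem:tree}
Let $K$ be a cluster with endpoints $x_1<\dots<x_m$. There are a rooted tree with $m-1$ nodes, each labeled by a guard of $K$, and an assignment of each $x_i$ to one node, such that:
\begin{enumerate}[(i)]
\item every node is assigned at least one point, and the points assigned to it are endpoints of its label;
\item the label of every non-root node meets the label of its parent;
\item the points assigned to the nodes of any rooted subtree are consecutive in $x_1,\dots,x_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the diagram. List the chords of $K$ as $s_1,s_2,\dots$, so that $s_1$ has endpoint $x_1$ and each later chord meets an earlier one. We grow a compact path-connected set $U$, partitioned into \emph{pieces}, whose points on the circle are the endpoints processed so far. The pieces will be the nodes of the tree. The root is the whole chord $s_1$; it has label $s_1$ and is assigned both its endpoints.

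Consider the next chord $s_i$. It meets an earlier chord, both of whose endpoints are in $U$. So $s_i$ contains one of these endpoints or separates them, and in either case it meets $U$. For each endpoint $x$ of $s_i$ that is not yet in $U$, in turn, walk from $x$ along $s_i$ to the first point $y$ of the current set $U$. Add $\seg{xy}\setminus\{y\}$ to $U$ as a new piece. It has label $s_i$, it is assigned $x$, and its parent is the piece containing $y$.

This produces $m-1$ pairwise disjoint pieces, and (i) and (ii) hold. Property (iii) is trivial for the root. For another node, let $U'$ be the union of the pieces in its subtree. Both $U'$ and $U\setminus U'$ are path-connected, and $x_1\in U\setminus U'$. If $x_i,x_k\in U'$ and $x_j\notin U'$ for some $i<j<k$, then a path in $U'$ from $x_i$ to $x_k$ would meet a path in $U\setminus U'$ from $x_1$ to $x_j$, which is impossible.
\end{proof}

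\section{The Algorithm}
\label{sec:algorithm}

Fix an integer $c\ge7$. We describe partial solutions by two kinds of \emph{states}.
\begin{itemize}
\item A \emph{range} $I$ is either the whole boundary $\bd$ or an interval $(a,b)$ with $a<b$. A \emph{cover} of $I$ is a finite set of guards that sees every point confined to $I$.
\item A \emph{triple} $(s,a,b)$ consists of a guard $s$ and boundary points $a\le b$. A \emph{cover} of $(s,a,b)$ is a finite set $G$ of guards such that $s\in G$, every point confined to $(a,b)$ is seen by $G$, and $s$, $a$ and $b$ lie in one connected component of $\bigcup G$.
\end{itemize}
A cover of the range $\bd$ is precisely a set that guards $P$. The following rules derive a state from other states, its \emph{premises}. Each rule has a cost.

\begin{enumerate}[(R1)]
\item \emph{Start} (cost $1$). If $a$ is an endpoint of $s$, derive $(s,a,a)$, with no premises.
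\item \emph{Attach} (cost $1$). If $s$ meets $s'$, derive $(s,a,b)$ from $(s',a,b)$.
\item \emph{Merge} (cost $-1$). If $a\le a'<b'\le b$, derive $(s,a,b)$ from the triple $(s,a,a')$, the range $(a',b')$ and the triple $(s,b',b)$.
\item \emph{Close} (cost $0$). Derive the range $I$ from triples $(s_i,a_i,b_i)$, $i=1,\dots,t$, provided that $0\le t\le c$, that $a_i<b_i$ and $[a_i,b_i]\subseteq I$ for all $i$, and that no point of $P$ is confined to $I\setminus\bigcup_i[a_i,b_i]$.
\end{enumerate}

A \emph{derivation} of a state is a finite rooted tree of states, with the given state at the root, in which every node is derived from its children by one rule. Its \emph{cost} is the sum of the costs of these rules. Every node has at most $c$ children.

\begin{claim}\label{clm:sound}
Given covers of the premises of a rule, one can form a cover of the derived state whose size is at most the sum of their sizes plus the cost of the rule.
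\end{claim}
\begin{proof}
For (R1) take $\{s\}$, and for (R2) add $s$ to the given cover.

For (R3) take the union of the three covers. Two of them contain $s$, which accounts for the cost $-1$. The component $C$ that contains $s$ also contains $a,a',b',b$. Let $p$ be confined to $(a,b)$. If $p$ sees no point of $C$, then by Claim~\ref{clm:connected} it is confined to $(a,a')$, to $(a',b')$ or to $(b',b)$, so one of the three covers sees it.

For (R4) take the union of the $t$ covers, and let $p$ be confined to $I$. By the condition of the rule, $B(p)$ meets some $[a_i,b_i]$. If $p$ does not see the component of the $i$th cover that contains $a_i$ and $b_i$, then by Claim~\ref{clm:connected} it is confined to a component of $\bd\setminus\{a_i,b_i\}$. This component must be $(a_i,b_i)$, so the $i$th cover sees $p$.
\end{proof}

Thus a derivation of $\bd$ of cost $k$ yields a set of at most $k$ guards for $P$. We now show that cheap derivations exist.

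\begin{lemma}\label{lem:derivation}
Suppose that $F$ guards $P$ and that every face of $F$ has at most $c$ arcs. Then $\bd$ has a derivation of cost at most $2|F|$, with at most $8|F|$ nodes, that uses only guards of $F$ and their endpoints.
\end{lemma}
\begin{proof}
We derive the range $\bd$, every gap of every cluster, and, for every cluster with span $[a,b]$, some triple $(s,a,b)$. By Observation~\ref{obs:nested} we may proceed from the inside out.

\emph{Clusters.} Let $K$ be a cluster with endpoints $x_1<\dots<x_m$, whose gaps have been derived. We traverse the tree of Lemma~\ref{lem:tree} bottom-up. For a node with label $s$ whose subtree is assigned $x_i,\dots,x_j$, we derive $(s,x_i,x_j)$ as follows. Apply (R1) to each point assigned to the node itself, and apply (R2) to the triple of each child. This gives triples with guard $s$ whose intervals partition $x_i,\dots,x_j$ into consecutive blocks. Neighboring blocks are separated by a gap of $K$, so we can join them from left to right by (R3).

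Altogether, not counting the derivations of the gaps, we use (R1) $m$ times, (R2) $m-2$ times, and (R3) $m-1$ times, once for each gap. The cost of these rules is $m-1<2|K|$.

\emph{Ranges.} Let $I$ be $\bd$ or a gap of a cluster. Let $[a_1,b_1],\dots,[a_t,b_t]$ be the maximal spans contained in $I$, whose triples have been derived, and put $A=I\setminus\bigcup_i[a_i,b_i]$. By Observation~\ref{obs:nested}, these spans are disjoint, and each guard of $F$ has either no endpoint in $I$ or both endpoints in one of them. In both cases, $A$ lies strictly on one side of its chord. So $A$ is a union of arcs of a single face. It consists of $t$ arcs if $I=\bd$ and of $t+1$ arcs otherwise, whence $t\le c$. By Observation~\ref{obs:faces}, no point is confined to $A$. Hence (R4) derives $I$.

In the resulting derivation of $\bd$, every cluster and every gap is used once. The total cost is therefore at most $2|F|$. A cluster $K$ and its gaps account for $4m-4\le8|K|-4$ nodes, and the root is the only other node.
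\end{proof}

For diagonal guards there are only polynomially many states, and we can find a cheapest derivation directly.

\begin{algorithm}[H]
\caption{Guarding $P$ with diagonal guards}
\label{alg:diagonal}
\smallskip
Set $c=6+\lceil12/\eps\rceil$. Consider only states formed by vertices, edges and diagonals of $P$, and keep the cheapest derivation found for each of them, if any.
\begin{enumerate}
\item For each pair of vertices $a\le b$, in increasing order of the number of vertices in $[a,b]$:
\begin{enumerate}[(a)]
\item If $a<b$, try all ways of deriving the range $(a,b)$ by (R4).
\item For each $s$, try all ways of deriving $(s,a,b)$ by (R1) or (R3).
\item Improve the triples $(s,a,b)$ by (R2), using a shortest-path computation in the intersection graph of the guards.
\end{enumerate}
\item Try all ways of deriving $\bd$ by (R4). Return the cover that Claim~\ref{clm:sound} produces from the cheapest one.
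\end{enumerate}
\end{algorithm}

The premises in Step~1(a) have intervals strictly inside $[a,b]$. Those in Step~1(b) have smaller intervals too, except for the range $(a,b)$ itself, which has just been handled. By induction, Algorithm~\ref{alg:diagonal} finds a cheapest derivation of every state that has one.

Let $F$ be an optimal set of diagonal guards. Apply Lemma~\ref{lem:faces} with any triangulation of $P$, and then apply Lemma~\ref{lem:derivation} to $F\cup D$. We obtain a derivation of $\bd$ of cost at most
\[
2\Bigl(1+\frac{6}{c-6}\Bigr)|F|\le(2+\eps)|F|,
\]
and the set returned by the algorithm is no larger.

\paragraph{Running time.}
There are $O(n^4)$ states and $n^{O(c)}$ possible applications of rules. Only the last condition of (R4) is not immediate to test. For $A=I\setminus\bigcup_i[a_i,b_i]$, the set $\bd\setminus A$ is a union of closed edges of $P$, and the condition says that these edges together see all of $P$. Draw the $O(n^2)$ lines through pairs of vertices. While a point moves within one open cell of their arrangement inside $P$, it never becomes collinear with two vertices, so the set of edges it sees does not change. Moreover, the set of points seen by a closed edge is closed. It thus suffices to test one point from each of the $O(n^4)$ open cells in $P$.

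\begin{theorem}\label{thm:diagonal}
For every $0<\eps\le1$, there is an $n^{O(1/\eps)}$-time algorithm that guards a given simple $n$-gon with at most $(2+\eps)\opt$ diagonal guards, where $\opt$ is the minimum number of diagonal guards for the polygon.
\end{theorem}

\section{Line guards}
\label{sec:line}

Claim~\ref{clm:sound} and Lemma~\ref{lem:derivation} hold for line guards as well, but there are now infinitely many states. We group them into polynomially many classes, such that moving within a class takes only a constant number of guards, and we make such moves rarely.

Partition $\bd$ into $n$ half-open edges, each containing its first vertex but not its last. The \emph{shape} of a range $(a,b)$ is the pair of half-open edges containing $a$ and $b$. The shape of a triple $(s,a,b)$ consists of this pair and the half-open edge containing the smaller endpoint of $s$. The range $\bd$ has a shape of its own. There are $O(n^3)$ shapes.

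\begin{claim}\label{clm:shape}
A cover of a state can be turned into a cover of any other state of the same shape by adding at most four guards.
\end{claim}
\begin{proof}
To pass from a range $(a,b)$ to a range $(a',b')$, add the closed edge $e_a$ containing $a$ and $a'$, and the closed edge $e_b$ containing $b$ and $b'$. Since $(a',b')\setminus(e_a\cup e_b)\subseteq(a,b)$, a point confined to $(a',b')$ is either seen by one of these edges or confined to $(a,b)$.

To pass from $(s,a,b)$ to $(s',a',b')$, add also $s'$ and the edge containing the smaller endpoints of $s$ and $s'$. Then $s'$, $a'$ and $b'$ all lie in the component containing $s$.
\end{proof}

Let $0<\eps\le1$, and set $c=6+\lceil24/\eps\rceil$ and $L=\lceil128/\eps\rceil$. A \emph{fragment} is defined like a derivation, with two differences: some of its non-root leaves, the \emph{inputs}, are states to which no rule is applied, and it has at most $cL$ other nodes. Its cost is the sum of the costs of its rules. The \emph{pattern} of a fragment is obtained by replacing every state by its shape, while keeping the tree and the names of the rules. For fixed $\eps$, a pattern has constant size, so there are polynomially many candidate patterns.

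We use the following standard result~\cite{BPR06}. Given a first-order formula over the reals with rational coefficients, bounded degree, and a bounded number of free and quantified variables, one can decide in polynomial time whether it is satisfiable and, if so, compute a satisfying assignment of real algebraic numbers.

\begin{claim}\label{clm:pattern}
For fixed $\eps$, one can decide in polynomial time whether some fragment has a given pattern, and find such a fragment if there is one.
\end{claim}
\begin{proof}
The unknowns are the coordinates of a constant number of boundary points, each on a prescribed half-open edge. Equalities and order relations between these points are linear conditions. Using a triangulation, membership in $P$ is a Boolean combination of $O(n)$ linear inequalities. Hence the statements ``$\seg{pq}\subseteq P$'' and ``$s$ meets $s'$'' can be written with a constant number of quantified variables. So can the last condition of (R4), which says that for every $p\in P$ there is a point $q\in(\bd\setminus I)\cup\bigcup_i[a_i,b_i]$ with $\seg{pq}\subseteq P$. The conjunction of all the conditions is a formula of polynomial size to which the result above applies.
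\end{proof}

\begin{algorithm}[H]
\caption{Guarding $P$ with line guards}
\label{alg:line}
\smallskip
Keep a table, initially empty, with at most one entry per shape. An entry consists of a state of that shape and a cover of it.
\begin{enumerate}
\item For each pattern, compute one fragment with this pattern, if there is one.
\item Repeat the following until the table no longer changes. For each computed fragment whose input shapes all have entries:
\begin{enumerate}[(a)]
\item Turn these entries into covers of the inputs (Claim~\ref{clm:shape}), and then form a cover of the root (Claim~\ref{clm:sound}).
\item Store the root and its cover, unless its shape already has an entry whose cover is no larger.
\end{enumerate}
\item Return the cover stored for $\bd$.
\end{enumerate}
\end{algorithm}

Every guard used is an edge of $P$ or occurs in one of the fragments of Step~1, so all covers have polynomial size. Each change of the table fills an entry or makes its cover smaller. Hence Algorithm~\ref{alg:line} runs in polynomial time.

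\begin{lemma}\label{lem:line}
Algorithm~\ref{alg:line} returns at most $(2+\eps)\opt$ guards, where $\opt$ is the minimum number of line guards for $P$.
\end{lemma}
\begin{proof}
Let $F$ be an optimal set of line guards. Take a triangulation of $P$ and insert the endpoints of $F$ one at a time, each time splitting the triangle on whose side the new point lies. The diagonals of the resulting triangulation are line guards. By Lemmas~\ref{lem:faces} and~\ref{lem:derivation}, the range $\bd$ has a derivation of cost at most $2k$ with at most $8k$ nodes, where $k=(1+\eps/4)\opt$.

We cut this derivation into fragments. As long as some non-root node has at least $L$ nodes in its remaining subtree, choose a deepest such node and detach its subtree. A copy of its state stays behind as an input, and inputs are not counted as nodes in this process. Each detached part, as well as the part that finally remains at the root, has at most $c(L-1)+1\le cL$ nodes, so it is a fragment. There are at most $8k/L$ cuts.

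Let $h(\tau)$ be the size of the cover stored for the shape $\tau$ when the algorithm stops. Consider one of our fragments, with cost $w$, root shape $\tau$ and input shapes $\tau_1,\dots,\tau_j$, and assume inductively that the input shapes have entries. Step~1 has computed a fragment with the same pattern, and this fragment no longer changes the table. So $\tau$ has an entry, and by Claims~\ref{clm:sound} and~\ref{clm:shape},
\[
h(\tau)\le w+\sum_{i=1}^{j}\bigl(h(\tau_i)+4\bigr).
\]
Combining these inequalities from the bottom up, we find that the returned cover has size at most
\[
2k+\frac{32k}{L}\le\Bigl(2+\frac\eps4\Bigr)\Bigl(1+\frac\eps4\Bigr)\opt\le(2+\eps)\opt.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:line}
For every fixed $\eps>0$, there is a polynomial-time algorithm that guards a given simple polygon with at most $(2+\eps)\opt$ line guards, where $\opt$ is the minimum number of line guards for the polygon. The endpoints of the guards are returned as points with real algebraic coordinates.
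\end{theorem}

\section{Hardness of approximation}
\label{sec:hardness}

An instance of 3-Dimensional Matching consists of three disjoint sets $W,Y,Z$ of size $q$ and a set of $m$ triples from $W\times Y\times Z$. A \emph{matching} is a set of pairwise disjoint triples. Petrank~\cite{Pet94} proved that there are constants $\beta$ and $\delta>0$ for which the following is NP-hard: given an instance in which every element occurs in at most $\beta$ triples, distinguish the case that there is a matching of size $q$ from the case that every matching has size at most $(1-\delta)q$. We build a polygon from such an instance.

\paragraph{The hall and the rooms.}
Let $N=m+5q$, and let the \emph{hall} $H$ be the convex polygon with vertices $(i,i^2)$, $i=1,\dots,N$. For each $w\in W$, reserve a block of consecutive sides of $H$. It has one side for each triple containing $w$, and one more side at each end. We take the blocks to be vertex-disjoint, and identify the remaining $2q$ vertices of $H$ with the elements of $Y\cup Z$.

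We use two parameters $\lambda\gg\mu$, where both $\lambda$ and $\mu/\lambda$ are sufficiently small inverse powers of $N$. For a triple $t=(w,y,z)$, let $o_t$ be the midpoint of its side, and put
\[
a_t=o_t+\lambda(o_t-y),\qquad b_t=o_t+\lambda(o_t-z).
\]
The \emph{gate} of $t$ is obtained by shrinking its side by the factor $\mu$ about $o_t$. The \emph{room} of $t$ is the convex hull of the gate and the points $a_t,b_t$. It is a convex quadrilateral outside $H$, and we glue it to $H$ along the gate. The rooms are pairwise disjoint. We call the $2m$ points $a_t,b_t$ and the $2q$ vertices in $Y\cup Z$ the \emph{corners}.

\paragraph{The spikes.}
Let $u,u'$ be interior points of two different sides of the hall, or of one room. A \emph{spike} at $u$ aimed at $u'$ is a triangle glued on from outside along a short base centered at $u$, whose tip lies on the line through $u'$ and $u$, just beyond $u$. We make the base so short that the rays from the tip through the base all end in a short segment around $u'$, the \emph{target}. The trace of the tip consists of the two free sides of the spike and the target. Every point of the spike sees both the tip and some point of the target.

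We add the following spikes.
\begin{itemize}
\item For each corner $v$, take the points of the two sides at $v$ that are a fraction $\mu$ of the way along these sides. Put a spike at one of them, aimed at the other. If $v$ is $a_t$ or $b_t$, the target is the one on $\seg{a_tb_t}$.
\item For each $w\in W$, put a spike at the midpoint of the first side of its block, aimed at the midpoint of the last side.
\end{itemize}
The spikes and targets are taken small enough to be disjoint from each other, from the corners and from the gates. Inverse polynomial sizes suffice, so the resulting simple polygon $P$ is constructed in polynomial time.

The \emph{sector} of a corner $v$ is the smallest closed arc of $\bd$ that runs from its spike, through $v$, to its target, and contains both. The sector of $w\in W$ is the corresponding arc that runs along its block and around its rooms. The sectors of the corners are pairwise disjoint, and so are the sectors of the elements of $W$. The sector of $w$ contains the sectors of $a_t$ and $b_t$ for the triples $t$ containing $w$, and is disjoint from the sectors of all other corners. The next observation follows from Lemma~\ref{lem:criterion}.

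\begin{observation}\label{obs:sector}
A guard that sees the tip of a spike has an endpoint in the corresponding sector. A guard with one endpoint in the sector of $a_t$ and the other in the sector of $b_t$ does not see the tip of the spike of any $w\in W$.
\end{observation}

\begin{claim}\label{clm:aim}
Let $t=(w,y,z)$. If a guard joins the sector of $a_t$ to the sector of another corner $v$, then $v\in\{b_t,y\}$. Likewise, the sector of $b_t$ can be joined only to the sectors of the corners $a_t$ and $z$.
\end{claim}
\begin{proof}
The sector of each corner lies within distance $N^{O(1)}\mu$ of the corner. If $v\ne b_t$, the guard passes through the gate of $t$. Its line then passes within distance $N^{O(1)}\mu$ of both $a_t$ and $o_t$, which are at least $\lambda/2$ apart. So $v$ is within distance $N^{O(1)}\mu/\lambda$ of the line $\ell$ through $a_t$, $o_t$ and $y$.

The line $\ell$ meets the boundary of $H$ only at $o_t$ and $y$. All vertices of $H$ and all gate centers have half-integer coordinates of size at most $N^2$, so those other than $o_t$ and $y$ are at distance at least $N^{-O(1)}$ from $\ell$. Every corner other than $a_t,b_t,y$ is within distance $N^{O(1)}\lambda$ of one of these points. By the choice of $\lambda$ and $\mu$, we get $v=y$. The proof for $b_t$ is the same.
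\end{proof}

\begin{lemma}\label{lem:reduction}
If there is a matching of size $q$, then $m+q$ diagonal guards suffice for $P$. If $m+q+\Delta$ line guards suffice for $P$, then there is a matching of size at least $q-4\Delta$.
\end{lemma}
\begin{proof}
Given a matching of size $q$, take the diagonals $\seg{a_ty}$ and $\seg{b_tz}$ for each triple $t=(w,y,z)$ in it, and the edge $\seg{a_tb_t}$ for each other triple. These are $m+q$ guards. The hall and the rooms are convex, and each of them contains a point of a guard. The edge $\seg{a_tb_t}$ contains the targets of the spikes of $a_t$ and $b_t$, so it sees these spikes entirely. For each of the spikes of $a_t$, $y$ and $w$, the endpoints of $\seg{a_ty}$ separate the tip from the target along $\bd$. By Lemma~\ref{lem:criterion}, this diagonal sees all three spikes entirely, and similarly $\seg{b_tz}$ sees the spikes of $b_t$ and $z$. Since the matching contains every element, $P$ is guarded.

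Now let $F$ be a set of $m+q+\Delta$ line guards for $P$. We regard the $2|F|$ ends of the guards as distinct objects. By Observation~\ref{obs:sector}, the sector of each of the $2(m+q)$ corners contains an end; choose one and say that it is \emph{tied} to the corner. Exactly $2\Delta$ ends are not tied. Call a guard \emph{good} if both its ends are tied, so that at most $2\Delta$ guards are not good. Discard every $w\in W$ whose sector contains an end of a guard that is not good. At least $q-4\Delta$ elements of $W$ remain.

Let $w$ be one of them, and let $s$ be a guard that sees the tip of its spike. Then $s$ has an end in the sector of $w$, so $s$ is good, and this end is tied to $a_t$ or $b_t$ for some triple $t=(w,y,z)$. By symmetry, say it is tied to $a_t$. By Observation~\ref{obs:sector} and Claim~\ref{clm:aim}, the other end of $s$ is tied to $y$. The end tied to $b_t$ also lies in the sector of $w$, so it belongs to a good guard $s'\ne s$. The other end of $s'$ is not the end tied to $a_t$, and hence it is tied to $z$.

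Select $t$ for $w$. The guards holding the ends tied to $y$ and to $z$ both lead to the room of $t$, so neither $y$ nor $z$ occurs in another selected triple. The selected triples therefore form a matching.
\end{proof}

If every matching has size at most $(1-\delta)q$, then Lemma~\ref{lem:reduction} shows that at least $m+q+\delta q/4$ guards of either type are needed. Since $m\le\beta q$, this exceeds $m+q$ by a factor of at least $1+\delta/(4\beta+4)$.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that it is NP-hard to approximate, within a factor of $1+\gamma$, the minimum number of diagonal guards or the minimum number of line guards for a simple polygon.
\end{theorem}

\end{document}
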